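\documentclass[11pt, twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Index, genus and area in the ball]{Index, genus and area of free boundary minimal surfaces in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an orientable, immersed free boundary minimal surface in the unit ball of $\R^3$, of genus $g$ with $b$ boundary components and different from a flat disk, has index larger than $\frac23g+\frac{4}{3\pi}\Area$, and at least $\frac{1}{3}(2g+b+7)$. We deduce that an immersed surface of index $4$ has genus at most one.
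\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Following the work of A. Fraser and R. Schoen \cite{FS1}, \cite{FS2}, many free boundary minimal surfaces have been found in the unit ball $\Bb^3$ of $\R^3$, and one would like to know how much of their geometry is controlled by the Morse index. B. Devyver \cite[Theorem 1.1]{D} proved that such a surface, if orientable and not a flat disk, has index at least $4$, and that the critical catenoid has index $4$; see also G. Smith and D. Zhou \cite{SZ} and H. Tran \cite{T1}. For a surface $\Sigma$ of genus $g$ with $b$ boundary components, P. Sargent \cite{Sar} and L. Ambrozio, A. Carlotto and B. Sharp \cite{ACS} showed that
\begin{equation}\label{ACS}
\ind(\Sigma)\geq \frac{2g+b-1}{3}.
\end{equation}
This does not involve the area, and it improves on the bound $4$ only when $2g+b\geq14$. Better estimates are known for surfaces with symmetries \cite{CSW}, \cite{T2}, and in some symmetric cases the index has recently been computed \cite{T2}, \cite{KS}. Without symmetry, we know of no refinement of \eqref{ACS} in the literature. Our main result gives two. It does not require $\Sigma$ to be embedded.

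\begin{Thm}\label{main}
Let $\Sigma$ be a compact, connected, orientable, immersed free boundary minimal surface in $\Bb^3$, other than a flat disk. Let $g$ be its genus, and let $L_1,\dots,L_b$ be the lengths of its boundary components. Then
\begin{equation}\label{first}
\ind(\Sigma)\;\geq\;\frac23\Big(g+b+\sum_{j=1}^b\Big\lfloor \frac{L_j}{\pi}\Big\rfloor\Big)\;>\;\frac23\,g+\frac{4}{3\pi}\Area(\Sigma),
\end{equation}
and
\begin{equation}\label{second}
\ind(\Sigma)\;\geq\;\frac{2g+b+7}{3}.
\end{equation}
If moreover $\Sigma$ is star-shaped, in the sense that no tangent plane at an interior point contains the origin, then $\ind(\Sigma)\geq 2g+b-1$.
\end{Thm}

\begin{Rem}
Compared with \eqref{ACS}, inequality \eqref{first} doubles the coefficient of $b$ and adds an area term, at no cost in the genus. Inequality \eqref{second} raises \eqref{ACS} by $8/3$ for every topological type. It is a counterpart for the ball of A. Savo's bound $\frac g2+4$ in $S^3$ \cite{Sav}, and it also holds, in the form $\ind(\Sigma)\geq 3-\chi(\Sigma)/3$, for non-orientable surfaces (Remark \ref{onesided}). We do not claim that the constants are optimal. For instance, the critical catenoid only shows that the best $c$ in $\ind\geq c\Area$, for non-flat surfaces, is at most $0.77$, while \eqref{first} gives $c\geq\frac{4}{3\pi}>0.42$.
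\end{Rem}

Devyver conjectured that the critical catenoid is the only surface of index $4$; for immersed surfaces this is \cite[Open Question 6]{Li}. It is known for annuli, and embedded surfaces of index $4$ are known to have genus zero \cite{D}, \cite{T1}. For immersions, \eqref{ACS} leaves open all the types with $2g+b\leq 13$, hence genus up to $6$. Theorem \ref{main} eliminates most of them.

\begin{Thm}\label{four}
Let $\Sigma$ be a compact, connected, orientable, immersed free boundary minimal surface in $\Bb^3$ of index $4$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\Sigma$ is the critical catenoid;
\item[(ii)] $\Sigma$ is embedded, $g=0$ and $3\leq b\leq5$;
\item[(iii)] $\partial\Sigma$ is not embedded, $g=1$, $b\in\{2,3\}$ and $2\pi<\Area(\Sigma)<\frac{5\pi}{2}$.
\end{enumerate}
\end{Thm}

We have not been able to exclude (ii) and (iii), so the conjecture itself remains open.

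\begin{Rem}
As in \cite{Sar} and \cite{ACS}, our test functions are components of vector fields dual to $1$-forms, an idea due to A. Ros \cite{R}. Forms with poles were used by O. Chodosh and D. M\'aximo \cite{CM} to count the ends of complete minimal surfaces. Here the poles are placed in disks glued to $\partial\Sigma$ along arc length, and their order is dictated by the lengths $L_j$. For \eqref{second}, we compose the vector fields with the differential of an inversion, so that two components vanish on $\partial\Sigma$ and are governed by the Dirichlet problem. The Dirichlet problem was used to control one component of a test map by I. Nunes \cite{Nu}, and its relation to the index comes from \cite{D} and \cite{T1}.
\end{Rem}

The article is organized as follows. Section 2 fixes the notation and collects known facts. In Section 3 we compute the index form on tangent vector fields. Section 4 contains the proof of \eqref{first}, and Section 5 the rest of the proof of Theorem \ref{main}. Theorem \ref{four} is proved in Section 6.

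\section{Free boundary minimal surfaces in the ball}

Throughout, $\Sigma$ is a compact, connected, oriented surface and $X:\Sigma\to\Bb^3$ is a minimal immersion with $X(\partial\Sigma)\subset S^2$, whose exterior conormal $\nu$ is equal to $X$. We assume that $\Sigma$ is not a flat disk. The map $X$ is real-analytic up to the boundary in conformal coordinates \cite{DHT}.

Let $N$ be the unit normal and $A=dN$ the shape operator. It is symmetric and trace-free, so that $A^2=\frac12|A|^2\,\mathrm{Id}$ and the Gauss curvature is $K=-\frac12|A|^2$. Since the Hopf differential is holomorphic and not identically zero, $A$ is invertible outside a finite set. We write $v^\top$ for the tangential part of a vector $v$, and $\Delta=\dv\nabla$. Then
$$\Delta X=0,\qquad \Delta N=-|A|^2N,\qquad \nabla|X|^2=2X^\top,\qquad \dv X^\top=2.$$
Hence $|X|<1$ in the interior, and the length $L=L_1+\dots+L_b$ of $\partial\Sigma$ is equal to $2\Area(\Sigma)$.

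Along $\partial\Sigma$, let $T$ be the unit tangent vector for which $(\nu,T)$ is positively oriented. A prime denotes the derivative in the direction $T$. Because $\nu=X$,
\begin{equation}\label{frame}
\nabla_T\nu=T,\qquad \nabla_TT=-\nu.
\end{equation}
The function $\xi=\langle X,N\rangle$ vanishes on $\partial\Sigma$, and $\nabla\xi=AX^\top$. Therefore $\langle A\nu,T\rangle=0$, and with $\kappa=\langle AT,T\rangle$,
\begin{equation}\label{kappa}
A\nu=-\kappa\nu,\qquad \partial_\nu\xi=-\kappa.
\end{equation}
The function $\kappa$ has only finitely many zeros.

\subsection{The index form}
The Jacobi operator is $J=-\Delta-|A|^2$, and the index form is
\begin{equation}\label{Green}
Q(u,w)=\int_\Sigma\big(\langle\nabla u,\nabla w\rangle-|A|^2uw\big)-\int_{\partial\Sigma}uw=\int_\Sigma w\,Ju+\int_{\partial\Sigma}w\,(\partial_\nu u-u).
\end{equation}
We write $Q(u)=Q(u,u)$. The index $\ind(\Sigma)$ is the number of negative eigenvalues of $J$ with the Robin condition $\partial_\nu u=u$. We denote by $\ind_D(\Sigma)$ the number of negative eigenvalues of $J$ with the Dirichlet condition. For maps with values in $\R^k$, we let $J$ act on each component, and we define $Q$ by summing over the components in any orthonormal basis.

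\begin{Lem}\label{count}
Let $\mathcal V\subset C^\infty(\Sigma,\R^k)$ be a vector space on which $Q\leq0$. Assume that no $V\in\mathcal V\setminus\{0\}$ satisfies both $JV=0$ and $\partial_\nu V=V$. Then $\dim\mathcal V\leq k\ind(\Sigma)$.
\end{Lem}

\begin{proof}
Otherwise there is $V\in\mathcal V\setminus\{0\}$ whose $k$ components are $L^2$-orthogonal to all the Robin eigenfunctions with negative eigenvalue. Then $Q\geq0$ on each component, hence $Q=0$ on each of them. By the spectral theorem, every component lies in the eigenspace of the eigenvalue $0$, a contradiction.
\end{proof}

\subsection{Conformal vector fields}
Consider the $\R^3$-valued map
$$Y=\tfrac12\big(1+|X|^2\big)N-\xi X.$$
Its components are the normal parts of conformal vector fields of the ball; compare \cite[Theorem 3.1]{FS2} and \cite[Section 4]{T2}.

\begin{Lem}\label{Y}
One has $JY=-2N$ on $\Sigma$, and $\partial_\nu Y=Y=N$ on $\partial\Sigma$. Consequently,
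\begin{equation}\label{QY}
Q(Y,V)=-2\int_\Sigma\langle N,V\rangle\qquad\text{for all }V\in C^\infty(\Sigma,\R^3),
\end{equation}
and $Q(Y)<0$.
\end{Lem}

\begin{proof}
From $JN=0$ and $\operatorname{tr}A=0$ we get $J\xi=0$. Then
$$J\big(\tfrac12(1+|X|^2)N\big)=-2N-2AX^\top,\qquad J(\xi X)=-2\nabla\xi=-2AX^\top,$$
so that $JY=-2N$. On the boundary, $Y=N$, and \eqref{kappa} gives $\partial_\nu Y=N+A\nu+\kappa X=N$. Formula \eqref{QY} now follows from \eqref{Green}. Finally,
$$Q(Y)=-\int_\Sigma\big(1+|X|^2-2\xi^2\big)<0,$$
because $\xi^2\leq|X|^2<1$ in the interior.
\end{proof}

The next lemma is a form of the bound $\ind(\Sigma)\geq4$ which keeps track of the Dirichlet index. It follows from \cite{T1}; we include the short proof.

\begin{Lem}\label{gap}
$\ind(\Sigma)\geq\ind_D(\Sigma)+4$.
\end{Lem}

\begin{proof}
By \eqref{Green}, $Q(u,\phi)=0$ whenever $Ju=0$ and $\phi|_{\partial\Sigma}=0$. For $v\in\R^3$, the function $v^\perp=\langle N,v\rangle$ satisfies $Jv^\perp=0$ and agrees with $\langle Y,v\rangle$ on the boundary. So by Lemma \ref{Y},
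$$Q(v^\perp)=Q(v^\perp,\langle Y,v\rangle)=-2\int_\Sigma(v^\perp)^2.$$
This is negative for $v\neq0$: if $v^\perp\equiv0$, then $v$ is tangent and $Av=\nabla v^\perp=0$ everywhere, which forces $v=0$.

Let $\phi$ be a combination of Dirichlet eigenfunctions with negative eigenvalues, let $c\in\R$, and set $u=\phi+c\xi+v^\perp$. The three terms are $Q$-orthogonal and $Q(\xi)=0$. Hence $Q(u)=Q(\phi)+Q(v^\perp)\leq0$, with equality only if $u=c\xi$. For $c\neq0$, the function $c\xi$ does not satisfy the Robin condition, by \eqref{kappa}. The functions $u$ therefore form a space of dimension $\ind_D(\Sigma)+4$ to which Lemma \ref{count} applies.
\end{proof}

\section{Tangent vector fields}

We regard a tangent vector field $W$ as a map from $\Sigma$ to $\R^3$, with differential $dW$. We set $\curl W=*\,dW^\flat$, where $W^\flat$ is the dual $1$-form, and along the boundary we write
$$W=\rho\,\nu+\tau\,T.$$
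The computation below is the one behind \eqref{ACS}, but we impose no boundary condition on $W$.

\begin{Lem}\label{tangent}
For every smooth tangent vector field $W$,
\begin{equation}\label{QW}
Q(W)=\int_\Sigma\big((\dv W)^2+(\curl W)^2\big)+\int_{\partial\Sigma}\big(\tau\rho'-\rho\tau'-2\rho^2-2\tau^2\big).
\end{equation}
\end{Lem}

\begin{proof}
Since $dW(v)=\nabla_vW-\langle AW,v\rangle N$, we have $|dW|^2=|\nabla W|^2+\frac12|A|^2|W|^2$. Thus
$$Q(W)=\int_\Sigma\big(|\nabla W|^2+K|W|^2\big)-\int_{\partial\Sigma}(\rho^2+\tau^2).$$
Bochner's formula reads
$$|\nabla W|^2+K|W|^2=(\dv W)^2+(\curl W)^2+\dv\big(\nabla_WW-(\dv W)W\big).$$
By \eqref{frame}, $\nabla_TW=(\rho'-\tau)\nu+(\rho+\tau')T$. Hence on $\partial\Sigma$,
\begin{align*}
\langle\nabla_WW-(\dv W)W,\nu\rangle&=\tau\langle\nabla_TW,\nu\rangle-\rho\langle\nabla_TW,T\rangle\\
&=\tau\rho'-\rho\tau'-\rho^2-\tau^2,
\end{align*}
and the divergence theorem gives \eqref{QW}.
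\end{proof}

\begin{Cor}\label{position}
For every smooth tangent vector field $W$, one has $Q(X^\top,W)=0$ and $Q(Y,W)=0$.
\end{Cor}

\begin{proof}
The field $X^\top$ has divergence $2$, curl $0$, and boundary value $\nu$. Polarizing \eqref{QW}, we obtain
$$Q(X^\top,W)=2\int_\Sigma\dv W-\int_{\partial\Sigma}\big(\tfrac12\tau'+2\rho\big)=0.$$
The second identity follows from \eqref{QY}.
\end{proof}

\subsection{A Fourier decomposition}
Call $W$ \emph{harmonic} if $\dv W=\curl W=0$. Equivalently, the $1$-form
$$\Omega=W^\flat+i*W^\flat$$
is holomorphic, and every holomorphic $1$-form arises in this way. Along the boundary, $\Omega(T)=\tau+i\rho$. In particular, a harmonic field which vanishes on $\partial\Sigma$ vanishes identically.

Parametrize the $j$-th boundary component $\gamma_j$ by arc length $s\in\R/L_j\mathbb Z$, in the direction of $T$, and expand
$$\varphi:=\Omega(T)=\sum_{m\in\mathbb Z}c_{j,m}\,e^{2\pi ims/L_j}\qquad\text{on }\gamma_j.$$
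Since $\operatorname{Im}(\bar\varphi\varphi')=\tau\rho'-\rho\tau'$, formula \eqref{QW} becomes, for harmonic $W$,
\begin{equation}\label{Fourier}
Q(W)=\int_{\partial\Sigma}\big(\operatorname{Im}(\bar\varphi\varphi')-2|\varphi|^2\big)=2\sum_{j=1}^b\sum_{m\in\mathbb Z}(\pi m-L_j)\,|c_{j,m}|^2.
\end{equation}

\section{Index, genus and area}

In this section we prove \eqref{first}. Set $k_j=\lfloor L_j/\pi\rfloor$. By \eqref{Fourier}, $Q(W)\leq0$ as soon as $c_{j,m}=0$ for all $j$ and all $m>k_j$. We first produce many harmonic fields with this property.

\begin{Pro}\label{RR}
There is a real vector space $\mathcal W$ of harmonic vector fields, smooth up to the boundary, such that $Q\leq0$ on $\mathcal W$ and
$$\dim\mathcal W=2\Big(g-1+\sum_{j=1}^b(k_j+1)\Big).$$
\end{Pro}

\begin{proof}
In conformal coordinates near the boundary, the arc length $s$ of $\gamma_j$ is real-analytic with non-zero derivative. It therefore extends to a holomorphic coordinate $w$ on a collar of $\gamma_j$ in $\Sigma$, with values in $\mathbb C/L_j\mathbb Z$. As $(T,-\nu)$ is positively oriented, $\operatorname{Im}w>0$ in the interior of the collar. After shrinking the collar, the function
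$$z_j=\exp(-2\pi iw/L_j)$$
identifies it with an annulus $\{1\leq|z_j|<1+\varepsilon\}$. Gluing in the disks $\{|z_j|\leq1\}$, we obtain a closed Riemann surface $\hat\Sigma\supset\Sigma$ of genus $g$. Let $p_j$ be the center of the $j$-th disk.

Consider the meromorphic $1$-forms on $\hat\Sigma$ having a pole of order at most $k_j+1$ at each $p_j$, and no other pole. The divisor $\sum(k_j+1)p_j$ has positive degree. By the Riemann--Roch theorem, these forms make up a complex vector space of dimension $g-1+\sum(k_j+1)$. Let $\mathcal W$ be the corresponding space of harmonic fields on $\Sigma$; its real dimension is twice that number.

On $\{0<|z_j|<1+\varepsilon\}$, such a form can be written as
$$\Omega=\sum_{l\geq-k_j}a_l\,z_j^{\,l}\,\frac{dz_j}{z_j}.$$
Hence on $\gamma_j$,
$$\Omega(T)=-\frac{2\pi i}{L_j}\sum_{l\geq-k_j}a_l\,e^{-2\pi ils/L_j},$$
which contains only frequencies $m=-l\leq k_j\leq L_j/\pi$. By \eqref{Fourier}, $Q\leq0$ on $\mathcal W$.
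\end{proof}

\begin{proof}[Proof of \eqref{first}]
Let $\mathcal V\subset C^\infty(\Sigma,\R^3)$ be the space of all maps
$$V=W+cX^\top+dY,\qquad W\in\mathcal W,\quad c,d\in\R.$$
The map $Y$ is not tangent, since $Y=N$ on the boundary, and $X^\top$ is not harmonic. Therefore
$$\dim\mathcal V=\dim\mathcal W+2=2\Big(g+b+\sum_{j=1}^bk_j\Big).$$
By Corollary \ref{position}, which gives in particular $Q(X^\top)=0$,
\begin{equation}\label{sum}
Q(V)=Q(W)+d^2Q(Y)\leq0.
\end{equation}

We check the remaining hypothesis of Lemma \ref{count}. Suppose that $JV=0$ and $\partial_\nu V=V$. Then $Q(V)=0$, so \eqref{sum} and Lemma \ref{Y} imply that $d=0$ and $Q(W)=0$. In particular $V$ is tangent. Write $W=\rho\nu+\tau T$ on the boundary. Differentiating $\langle V,N\rangle=0$ and using \eqref{kappa}, we find
$$0=\langle V,N\rangle=\langle\partial_\nu V,N\rangle=-\langle V,A\nu\rangle=\kappa\,(\rho+c).$$
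As $\kappa$ has finitely many zeros, $\rho\equiv-c$. But $\int_{\partial\Sigma}\rho=\int_\Sigma\dv W=0$, so $c=0$ and $\rho\equiv0$. Now \eqref{QW} gives $0=Q(W)=-2\int_{\partial\Sigma}\tau^2$. Thus the harmonic field $W$ vanishes on $\partial\Sigma$, and $V=0$.

Lemma \ref{count} with $k=3$ yields $\dim\mathcal V\leq3\ind(\Sigma)$, which is the first inequality in \eqref{first}. For the second one, note that $1+k_j>L_j/\pi$ and $\sum L_j=2\Area(\Sigma)$.
\end{proof}

\section{The Dirichlet problem}

The rest of Theorem \ref{main} follows from the next inequality.

\begin{Thm}\label{mixed}
$\ind(\Sigma)+2\ind_D(\Sigma)\geq2g+b-1$.
\end{Thm}

The idea is to turn the tangent fields so that, along $\partial\Sigma$, the conormal becomes a constant vector. For a field which is normal to the boundary, two of the three components then satisfy the Dirichlet condition. The turning changes the value of $Q$, and we compensate for this by a suitable weight in the definition of harmonic fields.

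\subsection{Reflecting a vector field}
Fix a point $y\in S^2\setminus X(\partial\Sigma)$, and set
$$Z=X-y,\qquad r=|Z|.$$
The function $r$ is smooth and positive on $\Sigma$. For a tangent field $W$, define
$$f=\frac{\langle W,Z\rangle}{r^2},\qquad \widetilde W=W-2fZ.$$
Thus $\widetilde W$ is the reflection of $W$ across $Z^\perp$. Up to a scalar factor, it is the image of $W$ by the differential of an inversion centered at $y$.

\begin{Lem}\label{reflect}
Assume that $W=\rho\nu$ on $\partial\Sigma$. Then $f=\rho/2$ and $\widetilde W=\rho\,y$ on $\partial\Sigma$, and
\begin{equation}\label{Qtilde}
Q(\widetilde W)=\int_\Sigma\big((\dv W-4f)^2+(\curl W)^2-8f^2\big).
\end{equation}
\end{Lem}

\begin{proof}
On the boundary, $\langle\nu,Z\rangle=1-\langle X,y\rangle=r^2/2$. So $f=\rho/2$ and $\widetilde W=\rho X-\rho(X-y)=\rho\,y$.

For a tangent vector $v$, we have $d\widetilde W(v)=dW(v)-2\,df(v)Z-2fv$. Summing the squared norms over an orthonormal frame,
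\begin{align*}
|d\widetilde W|^2={}&|dW|^2+4r^2|\nabla f|^2+8f^2\\
&-4\langle dW(\nabla f),Z\rangle-4f\dv W+8f\langle\nabla f,Z\rangle.
\end{align*}
Differentiating $\langle W,Z\rangle=r^2f$ in the direction $\nabla f$ gives
$$\langle dW(\nabla f),Z\rangle=r^2|\nabla f|^2+2f\langle\nabla f,Z\rangle-\langle W,\nabla f\rangle.$$
Therefore
\begin{align*}
|d\widetilde W|^2&=|dW|^2+8f^2-4f\dv W+4\langle W,\nabla f\rangle\\
&=|dW|^2+8f^2-8f\dv W+4\dv(fW).
\end{align*}
Since $|\widetilde W|=|W|$ and $4f\rho=2\rho^2$ on the boundary, it follows that
$$Q(\widetilde W)=Q(W)+\int_\Sigma\big(8f^2-8f\dv W\big)+2\int_{\partial\Sigma}\rho^2.$$
We now insert \eqref{QW} with $\tau=0$. The boundary terms cancel, and completing the square gives \eqref{Qtilde}.
\end{proof}

\subsection{Proof of Theorem \ref{mixed}}
Let $\mathcal H$ be the space of smooth tangent fields $W$ such that
$$\curl W=0,\qquad \dv(r^{-4}W)=0,\qquad \langle W,T\rangle=0\ \text{ on }\partial\Sigma.$$
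Every class in $H^1(\Sigma,\partial\Sigma;\R)$ is represented by $W^\flat$ for some $W\in\mathcal H$. Indeed, represent it by $W_0^\flat$, where $\curl W_0=0$ and $\langle W_0,T\rangle=0$. Solve the Dirichlet problem
$$\dv(r^{-4}\nabla h)=-\dv(r^{-4}W_0),\qquad h|_{\partial\Sigma}=0,$$
and take $W=W_0+\nabla h$. Consequently
$$\dim\mathcal H\geq\dim H^1(\Sigma,\partial\Sigma;\R)=2g+b-1.$$

Since $\nabla r=Z^\top/r$, the equation $\dv(r^{-4}W)=0$ means that $\dv W=4f$. By Lemma \ref{reflect},
$$Q(\widetilde W)=-8\int_\Sigma f^2\qquad\text{for }W\in\mathcal H.$$
If $f\equiv0$, then $W$ is harmonic and vanishes on the boundary, so $W=0$. Hence $Q(\widetilde W)<0$ for every $W\in\mathcal H\setminus\{0\}$.

Complete $y$ to an orthonormal basis $(y,e_1,e_2)$ of $\R^3$. By Lemma \ref{reflect}, the functions $\langle\widetilde W,e_1\rangle$ and $\langle\widetilde W,e_2\rangle$ vanish on $\partial\Sigma$. Consider the following linear conditions on $W\in\mathcal H$:
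\begin{itemize}
\item $\langle\widetilde W,y\rangle$ is $L^2$-orthogonal to the Robin eigenfunctions with negative eigenvalue;
\item $\langle\widetilde W,e_1\rangle$ and $\langle\widetilde W,e_2\rangle$ are $L^2$-orthogonal to the Dirichlet eigenfunctions with negative eigenvalue.
\end{itemize}
There are $\ind(\Sigma)+2\ind_D(\Sigma)$ of them. They imply that $Q\geq0$ on each of the three components of $\widetilde W$, hence that $W=0$. So $\dim\mathcal H\leq\ind(\Sigma)+2\ind_D(\Sigma)$. \qed

\subsection{End of the proof of Theorem \ref{main}}
By Theorem \ref{mixed} and Lemma \ref{gap},
$$2g+b-1\leq\ind(\Sigma)+2\big(\ind(\Sigma)-4\big),$$
which is \eqref{second}. If $\Sigma$ is star-shaped, then $\xi$ is a Dirichlet eigenfunction with eigenvalue $0$ that does not vanish in the interior. It is thus a first eigenfunction, so $\ind_D(\Sigma)=0$, and Theorem \ref{mixed} gives $\ind(\Sigma)\geq2g+b-1$. \qed

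\begin{Rem}\label{onesided}
If $\Sigma$ is not orientable, its normal variations are the functions on the oriented double cover $\Sigma'$ that are odd under the deck involution. The functions $\xi$ and $v^\perp$ are odd, so Lemma \ref{gap} holds for the odd Robin and Dirichlet indices. The function $r$ is even, so the proof of Theorem \ref{mixed} applies to odd classes in $H^1(\Sigma',\partial\Sigma';\R)$, and produces odd test functions. This cohomology group has dimension $1-2\chi(\Sigma)$, and its even part $H^1(\Sigma,\partial\Sigma;\R)$ has dimension $-\chi(\Sigma)$. The odd part therefore has dimension $1-\chi(\Sigma)$, and we obtain $\ind(\Sigma)\geq3-\chi(\Sigma)/3$. For orientable surfaces this is exactly \eqref{second}.
\end{Rem}

\section{Free boundary minimal surfaces of index 4}

Let $\sigma_1$ be the first non-zero Steklov eigenvalue of the Laplacian of $\Sigma$. We shall use the following known results.
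\begin{enumerate}
\item[(a)] If $\ind(\Sigma)=4$, then $\sigma_1=1$. If in addition $\partial\Sigma$ is embedded, then $g=0$. If instead $\Sigma$ is an annulus, then it is the critical catenoid (\cite[Section 7]{D}; see also \cite{T1}).
\item[(b)] If $g=0$, $b\geq2$ and $\sigma_1=1$, then $\Sigma$ is embedded \cite[Proposition 8.1]{FS2}.
\item[(c)] One has $\sigma_1L\leq2\pi(g+b)$ \cite[Theorem 2.3]{FS1}.
\item[(d)] A free boundary minimal surface in $\Bb^3$ with $g=0$ and $b=1$ is a flat disk \cite{Ni}.
\end{enumerate}
We also need a lower bound for the length of a boundary with a multiple point. It is well known (compare \cite{FS1}, \cite{B}), and we recall the proof to obtain the strict inequality.

\begin{Lem}\label{double}
If $X$ is not injective on $\partial\Sigma$, then $L>4\pi$.
\end{Lem}

\begin{proof}
Let $y\in S^2$ have $\mu\geq2$ preimages; they all lie on $\partial\Sigma$. Set $Z=X-y$ and $r=|Z|$. By minimality,
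$$\dv(r^{-2}Z^\top)=2r^{-4}\langle Z,N\rangle^2,$$
and $\langle r^{-2}Z,\nu\rangle=\frac12$ on $\partial\Sigma$. We integrate over $\{r\geq\varepsilon\}$. As $\varepsilon\to0$, the set $\{r=\varepsilon\}$ consists of $\mu$ arcs asymptotic to half-circles, and each contributes $-\pi$ to the boundary integral. Thus
$$\frac L2-\pi\mu=2\int_\Sigma\frac{\langle Z,N\rangle^2}{r^4}.$$
If $\langle Z,N\rangle$ vanished identically, $Z$ would be tangent with $AZ=0$, which is impossible since $A$ is invertible and $Z\neq0$ outside a finite set. Hence $L>2\pi\mu\geq4\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
A flat disk has index $1$, so Theorem \ref{main} applies to $\Sigma$. With $\ind(\Sigma)=4$ and $L=2\Area(\Sigma)$, it gives
\begin{equation}\label{constraints}
L<(6-g)\pi,\qquad 2g+b\leq5.
\end{equation}
Also $\sigma_1=1$, by (a).

Assume that $g=0$. Then $2\leq b\leq5$ by (d) and \eqref{constraints}, and $\Sigma$ is embedded by (b). If $b=2$, it is the critical catenoid by (a). We are therefore in case (i) or (ii).

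Assume that $g\geq1$. By (a), $\partial\Sigma$ is not embedded, so $L>4\pi$ by Lemma \ref{double}. Then \eqref{constraints} forces $g=1$, $L<5\pi$ and $b\leq3$. Finally, (c) gives $4\pi<L\leq2\pi(1+b)$, so $b\geq2$. This is case (iii).
\end{proof}

None of the three cases has $b=1$. Together with Lemma \ref{gap}, this raises the bound of \cite{D} by one for all immersed surfaces with connected boundary.

\begin{Cor}
An orientable, immersed free boundary minimal surface in $\Bb^3$ with connected boundary is either a flat disk or has index at least $5$.
\end{Cor}

This is optimal: the symmetric genus one surfaces with connected boundary studied in \cite{KS} have index $5$.

\end{document}
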